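\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\saw}{saw}

\begin{document}

\title{Asymptotically Best Constants for Laplace Approximation of Geometric Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotically best constants in the Laplace approximation of geometric sums of independent, not necessarily identically distributed random variables with mean zero, variance $\sigma^{2}$, and third absolute moments at most $\rho$. As the success probability $p$ tends to zero, the largest possible error in both the Wasserstein and the bounded Lipschitz metric is asymptotic to $\frac14p^{1/2}\rho/\sigma^{2}$. In the Kolmogorov metric, the best coefficient of $p^{1/2}\rho/\sigma^{3}$ is $(2+\sqrt2)/8$. The proofs use the centered equilibrium transformation and two sharp inequalities for stationary motions on a circle.
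\end{abstract}

\maketitle

\section{Background and Introduction}

The error in the central limit theorem has two leading contributions. One is smooth and comes from the skewness of the summands. The other is a sawtooth which appears when the summands lie on a lattice. By weighing one against the other, Esseen \cite{Ess} found the asymptotically best Berry--Esseen constant $(3+\sqrt{10})/(6\sqrt{2\pi})$ for identically distributed summands, and Zolotarev \cite{Zol} found the corresponding Wasserstein constant $\frac12$. Esseen's result was later extended to summands with different laws by Chistyakov \cite{Chi}. This paper treats the analogous questions for geometric sums, whose limit is the $\textrm{Laplace}(0,b)$ distribution with density $\frac1{2b}e^{-|x|/b}$.

Fix $b>0$, write $\sigma^{2}=2b^{2}$, and fix $\rho\geq\sigma^{3}$. Let $\mathcal{X}(b,\rho)$ be the class of sequences $X_{1},X_{2},\dots$ of independent random variables with
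\[ \E[X_{i}]=0,\qquad\E[X_{i}^{2}]=2b^{2},\qquad\E|X_{i}|^{3}\leq\rho. \]
Let $N$ be independent of the sequence with $\P\{N=n\}=p(1-p)^{n-1}$ for $n\geq1$, and set
\[ S_{n}=\sum_{i=1}^{n}X_{i},\qquad W=p^{\frac12}S_{N},\qquad Z\sim\textrm{Laplace}(0,b). \]
We use the Kolmogorov distance $d_{K}(W,Z)=\|F_{W}-F_{Z}\|_{\infty}$, the Wasserstein distance $d_{W}(W,Z)=\|F_{W}-F_{Z}\|_{1}$, and the bounded Lipschitz distance $d_{BL}\leq d_{W}$, whose test functions are $1$-Lipschitz and bounded by $1$.

Pike and Ren developed Stein's method for the Laplace distribution, following the treatment of the exponential distribution in \cite{PeRo}. They proved \cite[Theorem 1.3]{PiRe} that on $\mathcal{X}(b,\rho)$,
\begin{equation}\label{PR}
d_{BL}(W,Z)\leq p^{\frac12}\,\frac{b+2}{b}\Big(b\sqrt2+\frac{\rho}{6b^{2}}\Big).
\end{equation}
Gaunt \cite{Gau} refined their method to get $d_{W}(W,Z)\leq p^{1/2}(2\sigma+\frac23\rho/\sigma^{2})$. Slepov \cite{Sle} independently obtained Wasserstein and Kolmogorov bounds, together with an optimal estimate in the ideal metric of order three. The asymmetric case is treated in \cite{DGS}.

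Another approach is to condition on $N$ and apply a normal approximation bound \cite{Dob,KoSh}. With Goldstein's mean central limit theorem \cite{Gol}, this gives the leading term $p^{1/2}\rho/\sigma^{2}$ for $d_{W}$. By the results of Zolotarev and Esseen, no improvement of the normal constants can bring the coefficients obtained in this way below $\frac12$ for $d_{W}$ or below $(3+\sqrt{10})/(6\sqrt2)=0.726\ldots$ for $d_{K}$. The true constants are smaller, because the errors for different values of $N$ partly cancel. To our knowledge they have not been determined before for the class $\mathcal{X}(b,\rho)$.

Section 2 contains weighted estimates for the solution of the Laplace Stein equation, which control the effect of skewness. Section 3 studies a lattice that is moved in a stationary way by mean zero steps of common variance. In Section 4 we use the centered equilibrium transformation of \cite{PiRe} to show that such motions describe the fine structure of $F_{W}-F_{Z}$. In Section 5 we combine these results to find the sharp asymptotic form of \eqref{PR}.

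\begin{thm}\label{thmW}
For every $b>0$ and every $\rho\geq\sigma^{3}$,
\[ \lim_{p\to0}\,p^{-\frac12}\sup_{\mathcal{X}(b,\rho)}d_{BL}(W,Z)=\lim_{p\to0}\,p^{-\frac12}\sup_{\mathcal{X}(b,\rho)}d_{W}(W,Z)=\frac{\rho}{8b^{2}}=\frac{\rho}{4\sigma^{2}}. \]
\end{thm}

The same framework gives the Kolmogorov constant.

\begin{thm}\label{thmK}
For every $b>0$ and every $\rho\geq\sigma^{3}$,
\[ \limsup_{p\to0}\,p^{-\frac12}\sup_{\mathcal{X}(b,\rho)}d_{K}(W,Z)\leq\frac{2+\sqrt2}{8}\cdot\frac{\rho}{\sigma^{3}}. \]
The constant $(2+\sqrt2)/8=0.4267\ldots$ is best possible. When $\rho/\sigma^{3}=2(\sqrt2-1)^{1/2}$, it is attained by a sequence that alternates between a two-point law and its reflection.
\end{thm}

The hypotheses are exactly those of \eqref{PR}. In particular, the laws of the summands may change with $p$, and the variables $|X_{i}|^{3}$ need not be uniformly integrable.

Since $d_{W}$ is homogeneous and $d_{K}$ is scale invariant, we take $b=1$ when proving the upper bounds. We write $\ell(x)=\frac12e^{-|x|}$ and let $\varphi_{t}$ be the $\mathcal{N}(0,2t)$ density, so that
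\begin{equation}\label{res}
\int_{0}^{\infty}e^{-\lambda^{2}t}\varphi_{t}(x)\,dt=\frac{e^{-\lambda|x|}}{2\lambda}\quad(\lambda>0),\qquad\int_{0}^{\infty}e^{-t}\varphi_{t}\,dt=\ell.
\end{equation}

\section{Estimates for the Stein Solution}

Throughout this section, $g:\R\to[-1,1]$ is measurable. The bounded solution of $f-f''=g$ is $f=\ell*g$, and we need to control Gaussian averages of $-f''=g-\ell*g$. Let $\upsilon_{z}$ be the uniform distribution between $0$ and $z$, with $\upsilon_{0}=\delta_{0}$. Put $\psi_{t,z}=(\varphi_{t}-\ell*\varphi_{t})*\upsilon_{z}$ and
\[ y_{t}=\int g\,\psi_{t,0},\qquad y_{t}^{*}=\sup_{z\in\R}\Big|\int g\,\psi_{t,z}\Big|,\qquad G_{t}=\int g^{2}\varphi_{t}. \]
Because $\delta_{0}-\ell=-\ell''$, $\|\ell'\|_{1}=1$, and $\upsilon_{z}'$ has total mass $2/|z|$ in absolute value, we have
\begin{equation}\label{psi}
\|\psi_{t,z}\|_{1}\leq\min\{2,2/|z|\}.
\end{equation}
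Also $\|\psi_{t,z}\|_{\infty}\leq\varphi_{t}(0)$. Our first estimate is an instance of the Schur test.

\begin{lem}\label{schur}
$\int_{0}^{\infty}e^{-t}y_{t}^{2}\,dt\leq(1-\frac2\pi)\int g^{2}\ell$.
\end{lem}

\begin{proof}
Replacing $g$ by its even part does not change $y_{t}$ and does not increase $\int g^{2}\ell$, so assume that $g$ is even. For $x\geq0$, let $q(x)=\int_{0}^{\infty}e^{-u}g(x+u)\,du$ and $w=g-q=-q'$. Then
\[ \int g^{2}\ell=\int_{0}^{\infty}(q-q')^{2}e^{-x}dx=q(0)^{2}+\int_{0}^{\infty}w^{2}e^{-x}dx. \]
The kernel $\kappa_{t}(x)=2\varphi_{t}(x)-2\int_{0}^{\infty}e^{-u}\varphi_{t}(x+u)\,du$ is nonnegative for $x\geq0$, and \eqref{res} gives
\begin{equation}\label{kap}
\int_{0}^{\infty}e^{-\lambda^{2}t}\kappa_{t}(x)\,dt=\frac{e^{-\lambda x}}{1+\lambda}.
\end{equation}
We have $y_{t}=\int_{0}^{\infty}\kappa_{t}w$, since integrating either side against $e^{-\lambda^{2}t}dt$ yields $(1-\lambda^{2})^{-1}\int_{0}^{\infty}g(x)(e^{-x}-\lambda e^{-\lambda x})\,dx$.

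The function $\mu(t)=\int_{0}^{\infty}\kappa_{t}=e^{t}\erfc\sqrt t$ is decreasing, and $y_{t}^{2}\leq\mu(t)\int_{0}^{\infty}\kappa_{t}w^{2}$. It therefore suffices to show that
\[ H(x):=\int_{0}^{\infty}\mu(t)\,e^{x-t}\kappa_{t}(x)\,dt\leq1-\frac2\pi\qquad(x\geq0). \]
By \eqref{kap}, the measure $e^{x-t}\kappa_{t}(x)\,dt$ is the convolution of $e^{-t}\kappa_{t}(0)\,dt$ with the inverse Gaussian law whose Laplace transform is $u\mapsto e^{-x(\sqrt{1+u}-1)}$. Hence $H(x)\leq H(0)$.

Finally, $\kappa_{t}(0)=(\pi t)^{-1/2}-\mu(t)=-\mu'(t)$. With $I=\int_{0}^{\infty}e^{-t}\mu^{2}$, the first expression gives $H(0)=\frac2\pi-I$ and the second gives $H(0)=\frac12(1-I)$. Thus $H(0)=1-\frac2\pi$.
\end{proof}

Rare large values of the summands will lead to the shifted averages $y_{t}^{*}$. We treat large and small times separately.

\begin{lem}\label{shift}
We have $\frac43y_{t}^{*}\leq\frac35$ for $t\geq\frac12$ and $\frac43y_{t}^{*}\leq\frac25$ for $t\geq1$. Moreover,
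\[ \int_{0}^{1/2}e^{-t}\max\Big\{\frac23y_{t}^{2},\ \frac43y_{t}^{*}-\frac34\Big\}dt\leq0.415\,\Gamma,\quad\text{where }\ \Gamma=\int\frac{g(x)^{2}}{4\cosh x}\,dx. \]
\end{lem}

\begin{proof}
Since $\psi_{t,0}=-\int_{0}^{\infty}e^{-u}\varphi_{t+u}''\,du$ and $\|\varphi_{t}''\|_{1}=t^{-1}\sqrt{2/(\pi e)}$,
\[ \frac43y_{t}^{*}\leq0.646\int_{0}^{\infty}\frac{e^{-u}}{t+u}\,du. \]
The integral decreases in $t$. It equals $0.9229\ldots$ at $t=\frac12$ and $0.5963\ldots$ at $t=1$, which proves the first assertion.

Now let $y=|\int g\,\psi_{t,z}|$ and $u=|z|/2$. The two-sided Laplace transform of $\psi_{t,z}$ is $\frac{\zeta^{2}}{\zeta^{2}-1}e^{t\zeta^{2}}\frac{e^{\zeta z}-1}{\zeta z}$. By the Cauchy--Schwarz inequality and Plancherel's theorem on the lines $\zeta=\pm\frac12+i\omega$,
\begin{equation}\label{plan}
y^{2}\leq\Gamma\int4\psi_{t,z}^{2}\cosh=\frac{2\Gamma}{\pi}\int\frac{e^{t/2-2t\omega^{2}}}{\omega^{2}+9/4}\,\cosh u\;\frac{\sinh^{2}\frac u2+\sin^{2}\omega u}{u^{2}}\,d\omega,
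\end{equation}
where the last fraction is $\omega^{2}+\frac14$ if $u=0$.

By \eqref{psi}, $y\leq1/u$, so $\frac43y-\frac34\leq0$ when $u\geq\frac{16}9$. For smaller $u$, maximizing a quadratic in $1/y$ shows that $\frac43y-\frac34\leq\frac23\phi(u)y^{2}$, where
\[ \phi(u)=\tfrac89\quad(u\leq1),\qquad\phi(u)=\tfrac89\big(1-\tfrac{81}{64}(u-\tfrac89)^{2}\big)\quad(1<u<\tfrac{16}9). \]
The product $\Lambda=\phi(u)\cosh u$ is at most $\min\{1+\frac u2,\frac32\}$. This follows from convexity for $u\leq1$, while for $u>1$,
\[ \Lambda\leq\tfrac49(1+e^{-2})\exp\big(u-\tfrac{81}{64}(u-\tfrac89)^{2}\big)\leq\tfrac49(1+e^{-2})e^{88/81}<\tfrac32. \]
Also, $\sinh^{2}\frac u2\leq\frac13u^{2}$ for $u\leq\frac{16}9$, and the inequality $\theta^{2}\geq\sin^{2}\theta+\frac13\sin^{4}\theta$ gives $\Lambda\sin^{2}\theta\leq\theta^{2}+\frac34(\Lambda-1)_{+}^{2}$. Therefore
\[ \Lambda\,\frac{\sinh^{2}\frac u2+\sin^{2}\omega u}{u^{2}}\leq\frac12+\omega^{2}+\frac3{16}\leq\omega^{2}+\frac7{10}. \]
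In view of \eqref{plan}, both entries of the maximum in the lemma are at most
\[ \frac{4\Gamma}{3\pi}\int\frac{\omega^{2}+7/10}{\omega^{2}+9/4}\,e^{t/2-2t\omega^{2}}d\omega. \]
Integrate this against $e^{-t}dt$ over $(0,\frac12)$. Using partial fractions and the formula $\int e^{-\omega^{2}}(\omega^{2}+a^{2})^{-1}d\omega=\frac\pi ae^{a^{2}}\erfc a$, we obtain
\[ \Big(\frac{31}{90}\big(1-e^{2}\erfc\tfrac32\big)+\frac3{10}\erf\tfrac12\Big)\Gamma=(0.4143\ldots)\Gamma.\qedhere \]
\end{proof}

We now put these estimates in the form in which they will be used. For $k\in\R$ and $G\in[0,1]$, define
\[ A(k,G)=1-\frac G4+\frac38k^{2},\qquad B(k,G)=\begin{cases}1-(1-|k|)G,&|k|\leq\frac23,\\ A(k,G),&|k|>\frac23.\end{cases} \]
Both functions are affine and decreasing in $G$, and $|k|\leq B\leq A$. Set
\[ A_{t}=A(\tfrac43y_{t},G_{t})=1-\tfrac14G_{t}+\tfrac23y_{t}^{2},\qquad B_{t}=\max\big\{B(\tfrac43y_{t},G_{t}),\ \tfrac43y_{t}^{*}\big\}. \]

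\begin{prop}\label{global}
If $t\mapsto\lambda_{t}\in[0,1]$ is nonincreasing, then
\[ \int_{0}^{\infty}e^{-t}\big(\lambda_{t}A_{t}+(1-\lambda_{t})B_{t}\big)dt\leq1. \]
\end{prop}

\begin{proof}
By taking mixtures, we may assume that $\lambda=1_{(0,t_{0})}$ with $t_{0}\in[0,\infty]$. Let $\alpha_{t}$ equal $\frac14$, $\frac25$, $\frac35$ on $(0,\frac12)$, $[\frac12,1)$, $[1,\infty)$, respectively. Lemma \ref{shift} shows that $B_{t}\leq1-\alpha_{t}G_{t}\leq A_{t}$ for $t\geq\frac12$.

If $t_{0}\geq\frac12$, then by Lemma \ref{schur} the integral is at most
\[ \int_{0}^{\infty}e^{-t}A_{t}\,dt\leq1-\Big(\frac14-\frac23\Big(1-\frac2\pi\Big)\Big)\int g^{2}\ell\leq1. \]

Suppose that $t_{0}<\frac12$. For $t<\frac12$, both $A_{t}$ and $B_{t}$ exceed $1-\alpha_{t}G_{t}$ by at most the maximum in Lemma \ref{shift}. The integral is thus at most $1+0.415\,\Gamma-\int g^{2}\ell\,\bar\alpha$, where
\[ \bar\alpha(x)=\frac1{\ell(x)}\int_{0}^{\infty}\alpha_{t}e^{-t}\varphi_{t}(x)\,dt. \]
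Since $4\ell(x)\cosh x=1+e^{-2|x|}$, it remains to check that $(1+e^{-2x})\bar\alpha(x)\geq0.415$ for $x\geq0$. The function $\bar\alpha$ increases on $[0,\infty)$, because $\alpha_{t}$ and $\varphi_{t}(x')/\varphi_{t}(x)$ are nondecreasing in $t$ when $x'>x\geq0$. The formula
\[ \frac1{\ell(x)}\int_{t}^{\infty}e^{-u}\varphi_{u}(x)\,du=\frac12\erfc\Big(\sqrt t-\frac x{2\sqrt t}\Big)+\frac{e^{2x}}2\erfc\Big(\sqrt t+\frac x{2\sqrt t}\Big) \]
gives $\bar\alpha(0)>0.329$, $\bar\alpha(\frac12)>0.373$, and $\bar\alpha(1)>0.423$. Hence $(1+e^{-2x})\bar\alpha(x)>0.42$ on each of $[0,\frac12]$, $[\frac12,1]$, and $[1,\infty)$.
\end{proof}

\section{Stationary Pairs}

If every summand lies on a coset of $h\Z$, then so does $S_{n}$, and this coset moves around the circle $\R/h\Z$ as $n$ increases. The following definition describes one step of the motion, seen at a typical time. For a mean zero law $P$ and $X\sim P$, write
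\[ m(P)=\frac{\E[X^{3}]}{\E[X^{2}]},\qquad r(P)=\frac{\E|X|^{3}}{\E[X^{2}]}. \]

\begin{defn}
Let $h,v>0$. Consider a random pair $(Y,P)$ in which $Y\in\R/h\Z$ and $P$ is a law with mean zero and variance $v$, concentrated on one coset of $h\Z$, with $r(P)$ bounded. Let $Y'$ be the sum of $Y$ and that coset. We call $(Y,P)$ a \textit{stationary pair} of span $h$ and variance $v$ if $Y'=_{d}Y$. Its \textit{moments} are $m=\E[m(P)]$ and $r=\E[r(P)]$, and its \textit{discrepancy} is
\[ D(u)=\E[\saw(u-Y)],\qquad\saw(u)=h\big(\tfrac12-\{u/h\}\big), \]
where $\{\cdot\}$ denotes the fractional part.
\end{defn}

The inequalities of this section are scale invariant, so we prove them with $h=1$. For $a\in[0,1]$ and integers $j\geq2$, put
\[ \bar a=1-a,\quad\varrho=a^{2}+\bar a^{2},\quad m_{j}(a)=j+1-3a,\quad r_{j}(a)=m_{j}(a)+\frac{2a^{3}}j. \]
Note that $0\leq m_{j}\leq r_{j}$ and $r_{j}\geq1\geq\varrho\geq\frac12$. We call $(m_{j}(a),r_{j}(a))$ and $(-m_{j}(\bar a),r_{j}(\bar a))$, $j\geq2$, the \textit{outer points}.

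\begin{lem}\label{dec}
Let $P$ be a law on $-a+\Z$, $0\leq a<1$, with mean zero, variance $v$, and finite third moment. Then $\tau:=a\bar a/v\leq1$ and
\[ (m(P),r(P))=\tau\,(\bar a-a,\varrho)+(1-\tau)(m_{0},r_{0}), \]
where $(m_{0},r_{0})$ is a mixture of outer points.
\end{lem}

\begin{proof}
If $X\sim P$, then $(X+a)(X-\bar a)$ is nonnegative and has mean $v-a\bar a$. Newton's interpolation formula gives
\[ \E[f(X)]=\bar af(-a)+af(\bar a)+\E\big[(X+a)(X-\bar a)\,f[-a,\bar a,X]\big]. \]
Take $f(x)=(x^{3},|x|^{3})$. The first two terms sum to $a\bar a\,(\bar a-a,\varrho)$, and the divided differences at $X=j-a$ and $X=\bar a-j$ are the outer points.
\end{proof}

We first bound the discrepancy at a point. Let
\[ c=\frac{1+\sqrt2}4>\frac35,\qquad a_{0}=1-\frac1{\sqrt2}=0.2928\ldots, \]
so that
\begin{equation}\label{square}
c\varrho-\frac{\bar a}2=2c(a-a_{0})^{2}.
\end{equation}

\begin{prop}\label{localK}
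Every stationary pair satisfies $D(0)+\frac13|m|\leq cr$.
\end{prop}

\begin{proof}
Let $P$ be concentrated on $-a+\Z$, and put $y=\{-Y\}$ and $y'=\{-Y'\}=\{y+a\}$. Write $[f]=f(y')-f(y)$, which has mean zero for every bounded $f$. Define
\[ w(x)=x(1-x),\quad J(x)=\tfrac15(x-\tfrac25)_{+},\quad V=\tfrac56w-J,\quad U=-\tfrac13ww'-\tfrac56w^{2}, \]
and let $\Xi=\frac13m(P)+[V]+[U]/v$. Then $\E[\Xi]=\frac m3$ and $D(0)=\frac12\E[1-y-y']$, so it suffices to prove the pointwise inequality
\[ \tfrac12(1-y-y')+|\Xi|\leq c\,r(P). \]

Exchanging $y$ with $y'$ and reflecting $P$ changes only the sign of $\Xi$, so we may assume that $y'=y+a$. Put $\eta=1-y'$. Then $\bar a=y+\eta$ and $\frac12(1-y-y')=\frac{\bar a}2-y$. By Lemma \ref{dec},
\[ \Xi=\tau\,\Xi_{1}+(1-\tau)\Big([V]+\frac{m_{0}}3\Big),\qquad\Xi_{1}=\frac{\bar a-a}3+[V]+\frac{[U]}{a\bar a}, \]
where the first term is absent if $a=0$. By \eqref{square} and convexity, we need only show that
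\begin{gather}
|\Xi_{1}|\leq y+2c(a-a_{0})^{2},\label{K1}\\
\frac{\bar a}2-y+\Big|[V]+\frac{m_{0}}3\Big|\leq cr_{0}\quad\text{for each outer point }(m_{0},r_{0}).\label{K0}
\end{gather}

We have $[w]=a(\eta-y)$, $w(y)+w(y')=a\bar a+2y\eta$, and $[ww']=a\bar a(\bar a-a)-6ay\eta$. These identities give
\[ \Xi_{1}+[J]=\frac{2y\eta}{\bar a}\Big(1-\frac56(\eta-y)\Big)=y+\Phi,\qquad\Phi:=\frac53\cdot\frac{y(\eta-y)}{y+\eta}\Big(y'-\frac25\Big). \]
The middle expression is nonnegative, so
\[ -\Xi_{1}\leq[J]\leq\tfrac15y+\tfrac15(a-\tfrac25)_{+}\leq y+(a-a_{0})^{2}. \]
For the other half of \eqref{K1} we may assume that $\Phi>0$. Since $\eta<y$ implies $y'>\frac12$, this forces $\eta>y$ and $y'>\frac25$. If $y\leq\frac25$, then $y(\eta-y)/(y+\eta)\leq\eta/5\leq\frac3{25}$, whence $\Phi\leq[J]$. If $y>\frac25$, then $y'<\frac35$ and $a<\frac15$, so
\[ \Phi\leq\tfrac56(\tfrac35-y')(y'-\tfrac25)\leq\tfrac1{120}<2c(a-a_{0})^{2}. \]
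This proves \eqref{K1}.

Next, $-y-\frac a5\leq[V]\leq\frac56a\bar a$, so the left side of \eqref{K0} is at most the larger of
\[ \frac{\bar a}2+\frac56a\bar a+\frac{m_{0}}3\qquad\text{and}\qquad\frac{\bar a}2+\frac a5-\frac{m_{0}}3. \]
If the last term of one of these expressions is nonpositive, that expression is at most $\frac8{15}<cr_{0}$. For the two remaining cases, note that $\frac35r_{j}-\frac13m_{j}$ increases with $j$, so
\[ cr_{j}(a)-\tfrac13m_{j}(a)\geq\tfrac45\bar a+\tfrac35a^{3}. \]
As $a\bar a\leq\frac14$, it suffices that $\frac3{10}\bar a+\frac35a^{3}\geq\frac5{24}$ and $\frac35a+\frac35\bar a^{3}-\frac12\bar a\geq0$. The minima of these two cubics on $[0,1]$ are $0.218\ldots$ and $0.026\ldots$, so both inequalities hold.
\end{proof}

The Wasserstein distance calls for an integrated inequality. Set
\[ r_{*}(h)=\max\{h/2,\ h-2v/h\},\qquad r_{*}(0)=0. \]
For fixed $v$, this is an increasing function of $h$.

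\begin{prop}\label{localW}
Every stationary pair has $r\geq r_{*}=r_{*}(h)$. If $s:[0,h]\to[-1,1]$ has average $\gamma$ and $|k|\leq\frac83$, then
\[ \frac4h\int_{0}^{h}sD+km\leq r_{*}A(k,\gamma^{2})+(r-r_{*})B(k,\gamma^{2}). \]
\end{prop}

\begin{proof}
By reflection we may assume that $k\geq0$. Put $\delta=\frac38k^{2}$ and $\beta=k-\delta\geq0$. With $a$ and $\tau$ as in Lemma \ref{dec}, let $I$ be the arc $[Y-a,Y]$ and define
\[ \widetilde D(u)=\frac12\saw(u-Y)+\frac12\saw(u-Y')-\frac\beta v\int_{I}\saw(u-x)\,dx. \]
Since $\saw$ has a periodic primitive, stationarity gives $\E[\widetilde D]=D$.

On $I$ and on its complement, $\widetilde D$ is linear and vanishes at the midpoint. Its oscillations on these arcs are $a+\beta\tau$ and $|\bar a-\beta\tau|$. Let $\gamma_{1},\gamma_{2}$ be the averages of $s$ on the two arcs, so that $\gamma=a\gamma_{1}+\bar a\gamma_{2}$. Given these averages, $\int s\widetilde D$ is largest when $s=\pm1$ with one sign change on each arc. Hence
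\[ 4\int_{0}^{1}s\widetilde D\leq Q(\beta\tau)\leq\tau Q(\beta)+(1-\tau)Q(0), \]
where $Q$ is the convex function $Q(x)=a(a+x)(1-\gamma_{1}^{2})+\bar a|\bar a-x|(1-\gamma_{2}^{2})$. We claim that
\begin{gather}
Q(\beta)+k(\bar a-a)\leq\varrho A(k,\gamma^{2}),\label{W1}\\
Q(0)+k|m_{0}|\leq r_{0}B(k,\gamma^{2})\quad\text{for each outer point }(m_{0},r_{0}).\label{W0}
\end{gather}
Granting this, Lemma \ref{dec} yields
\[ 4\int_{0}^{1}s\widetilde D+km(P)\leq\tau\varrho A+(r(P)-\tau\varrho)B. \]
Now $a\bar a\leq\min\{v,\frac14\}$, and $x(1-2x)$ increases on $[0,\frac14]$. Thus
\[ \tau\varrho=\frac{a\bar a(1-2a\bar a)}v\leq1-2\min\{v,\tfrac14\}=r_{*}\leq\varrho\leq r(P). \]
Since $B\leq A$, the proposition follows on taking expectations.

To prove \eqref{W1}, use $\gamma^{2}\leq4a^{2}\gamma_{1}^{2}+\frac43\bar a^{2}\gamma_{2}^{2}$ and $\varrho\leq1$ to get
\[ Q(\beta)+k(\bar a-a)+\frac{\varrho\gamma^{2}}4\leq a^{2}-a\delta+k\bar a+\bar a\max\Big\{\bar a-\beta,\ \beta-\bar a,\ \frac{\varrho\bar a}3\Big\}. \]
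The three possible values of the right side exceed $\varrho$ by
\begin{gather*}
\delta(\bar a-a),\qquad 2\bar a(k-\bar a)-\delta\leq\frac\delta3,\\
k\bar a-\frac23(1+a\bar a)\bar a^{2}-a\delta\leq\delta\Big(\frac1{1+a\bar a}-a\Big).
\end{gather*}
Each of these is at most $\delta\varrho$, the last because $(1+a\bar a)(a+\varrho)=1+3a^{3}-2a^{4}\geq1$. This proves \eqref{W1}.

For \eqref{W0}, we start from
\begin{equation}\label{Q0}
Q(0)\leq\max\{a,\bar a\}(1-\gamma^{2}),\qquad Q(0)\leq\varrho-\tfrac12\gamma^{2},
\end{equation}
which follow from the Cauchy--Schwarz inequality. The first bound gives \eqref{W0} for $k=0$.

Now take $k=\frac23$. By symmetry, let $(m_{0},r_{0})=(m_{j}(a),r_{j}(a))$, and put
\[ d=r_{0}-\frac23m_{0}=\frac{j+1}3-a+\frac{2a^{3}}j\geq\frac{r_{0}}3. \]
We must show that $Q(0)\leq d-\frac13r_{0}\gamma^{2}$. This follows from the first bound in \eqref{Q0} whenever $d\geq\max\{a,\bar a\}$. That condition holds if $j\geq3$, since then $d\geq\frac43-a+\frac23a^{3}$, and it also holds if $j=2$ and $a\leq\frac35$. If $j=2$ and $a>\frac35$, then $d=\varrho+a\bar a^{2}$ and $r_{0}\leq\frac32$, so the second bound in \eqref{Q0} applies.

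Both sides of \eqref{W0} are affine in $k\in[0,\frac23]$, so it holds on this interval. It extends to larger $k$ because $|m_{0}|\leq r_{0}$ and $k-\frac23\leq\frac38k^{2}$.
\end{proof}

\section{The Centered Equilibrium Transformation and Local Limits}

We now return to geometric sums. Let $p\to0$ along a sequence, and for each $p$ choose a member of $\mathcal{X}(1,\rho)$. Write $\eps=p^{1/2}$, $\bar r=\rho/2$, and $P_{n}=\mathscr{L}(X_{n})$. The $P_{n}$ belong to the weakly compact set $\mathcal{P}$ of laws with mean $0$, variance $2$, and $r(P)\leq\bar r$. Constants denoted by $C$ depend only on $\rho$.

We recall some facts from \cite[Sections 3 and 4]{PiRe}. If $X\sim P\in\mathcal{P}$, its \textit{centered equilibrium distribution} $P^{L}=\mathscr{L}(X^{L})$ is the absolutely continuous law satisfying $(P^{L})''=P-\delta_{0}$. Its characteristic function is $(1-\widehat P(\theta))/\theta^{2}$, so it depends continuously on $P$. Moreover,
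\[ \E[X^{L}]=\tfrac13m(P),\qquad\E|X^{L}|=\tfrac13r(P),\qquad W^{L}=_{d}\eps(S_{N-1}+X_{N}^{L}), \]
where the $X_{n}^{L}$ are independent of everything else. Comparing characteristic functions gives the Stein equation of \cite{PiRe} in the form
\begin{equation}\label{stein}
F_{W}-F_{Z}=(\delta_{0}-\ell)*(F_{W}-F_{W^{L}}).
\end{equation}

To view the law of $S_{n-1}$ near $x/\eps$, define
\[ M_{n,x}=\eps^{-1}\mathscr{L}(S_{n-1}-x/\eps),\qquad\Delta_{P}=F_{X}-F_{X^{L}}. \]
Then $(F_{W}-F_{W^{L}})(x)=\eps\,\E[(M_{N,x}*\Delta_{P_{N}})(0)]$. The Berry--Esseen theorem and its $L^{1}$ version for independent summands (see \cite{CGS}) give
\begin{equation}\label{clt}
d_{K}\big(\eps S_{n-1},\mathcal{N}(0,2np)\big)\leq Cn^{-\frac12},\qquad d_{W}\big(\eps S_{n-1},\mathcal{N}(0,2np)\big)\leq C\eps.
\end{equation}
In particular, for every interval $I$,
\begin{equation}\label{mass}
\Big|M_{n,x}(I)-\int_{I}\varphi_{np}(x+\eps u)\,du\Big|\leq C(np)^{-\frac12}.
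\end{equation}

Third moments may be lost under weak limits, so we truncate. For $K\geq1$, let
\[ \Delta_{P}^{K}(u)=\P\{X\leq u\}-\P\{X^{L}1_{\{|X^{L}|\leq K\}}<u\}. \]
This function is jointly upper semicontinuous in $(u,P)$ and is bounded in absolute value by $CK^{2}/(1+u^{2})$. As $K\to\infty$ it converges to $\Delta_{P}$, and it is dominated by $\P\{|X|\geq|u|\}+\P\{|X^{L}|\geq|u|\}$. By \eqref{mass}, $|M_{N,x}*\Delta_{P_{N}}^{K}|\leq C(pN)^{-1/2}$, and the variables $(pN)^{-1/2}$ are uniformly integrable.

\begin{lem}\label{expand}
For all $x\in\R$,
\begin{align*}
\eps^{-1}(F_{W}-F_{Z})(x)={}&\E\big[(M_{N,x}*\Delta_{P_{N}}^{K})(0)\big]-\E\big[X_{N}^{L}\,(\ell*\varphi_{pN})(x);|X_{N}^{L}|\leq K\big]\\
&+\E\big[X_{N}^{L}\,\psi_{pN,\eps X_{N}^{L}}(x);|X_{N}^{L}|>K\big]+e(x),
\end{align*}
where $\limsup_{p\to0}(\|e\|_{\infty}+\|e\|_{1})\leq C/K$.
\end{lem}

\begin{proof}
We split $\Delta=\Delta^{K}+\Theta$ in \eqref{stein}, where
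\[ \Theta(u)=\E\big[1_{\{0<u\}}-1_{\{X^{L}<u\}};|X^{L}|>K\big] \]
has total variation at most $C/K$. By \eqref{clt}, the function $x\mapsto(M_{n,x}*\Theta)(0)$ differs from
\[ \int\varphi_{np}(x-\eps u)\Theta(u)\,du=\E\big[X^{L}(\varphi_{np}*\upsilon_{\eps X^{L}})(x);|X^{L}|>K\big] \]
by at most $CK^{-1}(np)^{-1/2}$ uniformly and by at most $C/K$ in $L^{1}$. Convolving with $\delta_{0}-\ell$ and averaging over $N$ produces the third term.

The convolution of $\ell$ with $x\mapsto(M_{n,x}*\Delta^{K})(0)$ is
\[ \int\Delta^{K}(u)\,\E[\ell(x-\eps u-\eps S_{n-1})]\,du. \]
Since $\ell'\in L^{1}\cap L^{\infty}$, \eqref{clt} shows that the inner expectation is within $C\min\{1,\eps(1+|u|)\}$ of $\ell*\varphi_{np}$ in both norms. As $\int\Delta^{K}=\E[X^{L};|X^{L}|\leq K]$, this produces the second term, with an error that tends to zero for fixed $K$.
\end{proof}

We identify the first term by a compactness argument in the style of Young measures. Let $\mathcal{S}$ be the unit ball of $L^{\infty}(\R)$ with its weak$^{*}$ topology. For each $p$, let $(\xi_{p},s_{p})$ be a random element of $\R\times\mathcal{S}$ that is independent of $N$. By \eqref{mass}, we can pass to a subsequence along which
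\begin{equation}\label{limit}
(pN,\xi_{p},s_{p},P_{N},M_{N,\xi_{p}})\to_{d}(T,\xi,s,P,M).
\end{equation}
Here $\xi\in[-\infty,\infty]$, and the last coordinate carries the vague topology. The variable $T$ is standard exponential, and $(T,P)$ is independent of $(\xi,s)$. We set $\varphi_{t}(\pm\infty)=0$ and
\[ m_{t}=\E[m(P)\mid T=t],\qquad r_{t}=\E[r(P)\mid T=t]\leq\bar r. \]

\begin{prop}\label{structure}
There is a nonrandom, nonincreasing function $h_{t}\geq0$ such that, for almost every value $(t,x,s)$ of $(T,\xi,s)$ and all $u\in\R$,
\[ \E\big[(M*\Delta_{P})(u)\mid t,x,s\big]=\varphi_{t}(x)\big(D(u)+\tfrac13m_{t}\big). \]
Here $D=0$ if $h_{t}=0$. Otherwise $D=D_{t,x,s}$ is the discrepancy of a stationary pair with span $h_{t}$, variance $2$, and moments $m_{t},r_{t}$.
\end{prop}

\begin{proof}
Let $\widetilde P$ be the law of the difference of two independent samples from $P$, and let $\nu_{t}=\E[\widetilde P;T\leq t]$. The closed group $\mathbb{G}_{t}$ generated by the support of $\nu_{t}$ is nontrivial and increases with $t$. Define $h_{t}$ by $\mathbb{G}_{t}=h_{t}\Z$, with $h_{t}=0$ if $\mathbb{G}_{t}=\R$. Almost surely, $T$ is a continuity point of $h$, and $\widetilde P(\mathbb{G}_{t})=1$ for all rational $t>T$. Since $\mathbb{G}_{t}$ is locally constant at continuity points where $h_{t}>0$, the law $P$ is almost surely concentrated on a coset of $\mathbb{G}_{T}$.

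We next show that $M$ is invariant under $\mathbb{G}_{T}$. Fix $t>0$ and a point $d$ in the support of $\nu_{t}$. For $n-1\geq t/p$, the characteristic function of $S_{n-1}$ is bounded in modulus by
\[ \Psi_{p}(\theta)=\exp\Big(-\frac12\sum_{j\leq t/p}\big(1-|\widehat P_{j}(\theta)|^{2}\big)\Big). \]
On a neighborhood of $0$ depending only on $\rho$, we have $1-|\widehat P_{j}(\theta)|^{2}\geq\theta^{2}$, so the integral of $\Psi_{p}$ there is $O(\eps)$. Now $\Psi_{p}$ is itself a nonnegative characteristic function. Its integral against a translate of a triangular function is therefore largest when the triangle is centered at $0$. Hence its integral over any fixed bounded interval is $O(\eps)$. Furthermore,
\[ p\sum_{j\leq t/p}\big(1-|\widehat P_{j}(\theta)|^{2}\big)\geq\E\big[1-|\widehat P_{N}(\theta)|^{2};pN\leq t\big]\to\int(1-\cos\theta z)\,\nu_{t}(dz) \]
locally uniformly, and the limit is positive whenever $e^{i\theta d}\neq1$. So $\Psi_{p}$ is exponentially small on compact sets where $e^{i\theta d}\neq1$. It follows that
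\[ \eps^{-1}\int|\widehat\chi(\theta)|\,|e^{i\theta d}-1|\,\Psi_{p}(\theta)\,d\theta\to0 \]
for every Schwartz function $\chi$ with compactly supported Fourier transform. By Fourier inversion and \eqref{mass}, $\int(\chi(u+d)-\chi(u))\,M(du)=0$ almost surely on $\{T>t\}$. Letting $\chi$, $d$, and $t$ range over countable dense sets proves the invariance.

Passing to the limit in \eqref{mass} shows that $M$ has mean density $\varphi_{T}(\xi)$. If $h_{T}=0$, then $M$ is $\varphi_{T}(\xi)$ times Lebesgue measure, and the claim follows from $\int\Delta_{P}=\frac13m(P)$. If $\xi=\pm\infty$, then $M=0$, and we may take $Y$ to be uniform and independent of $P$.

In the remaining case, condition on $(t,x,s)$. Given $(P,M)$, sample $Y\in\R/h_{t}\Z$ from the normalized restriction of $M$ to one period. Then $Y'$ is a sample from $M*P$. We have $M_{n,x}*P_{n}=M_{n+1,x}$, and the total variation distance between $N$ and $N+1$ is $p$. Hence $(T,\xi,s,M*P)=_{d}(T,\xi,s,M)$, so $(Y,P)$ is a stationary pair under the conditional law. Its moments are $m_{t},r_{t}$ by independence.

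It remains to compute $\E[M*\Delta_{P}]$, with all expectations now conditional. The periodic measure $\E[M*P^{L}]$ has second derivative $\E[M*P-M]=0$, so it equals $\varphi_{t}(x)\,du$. Therefore
\[ \E[M*\Delta_{P}]'=\E[M*P]-\E[M*P^{L}]=\E[M]-\varphi_{t}(x)\,du=\varphi_{t}(x)D'. \]
The functions $\E[M*\Delta_{P}]$ and $D$ are periodic and right-continuous, with averages $\frac13\varphi_{t}(x)m_{t}$ and $0$. This gives the stated formula.
\end{proof}

\section{Random Sums}

To prove the upper bounds in the main theorems, it suffices to take an arbitrary sequence as in Section 4 and establish the bound along a subsequence. In both proofs, the third term of Lemma \ref{expand} is controlled by
\[ \E\big[|X^{L}|;|X^{L}|>K\big]\leq\delta_{K}(P):=\tfrac13\bar r-\E\big[|X^{L}|;|X^{L}|\leq K\big]. \]
The function $\delta_{K}$ is continuous on $\mathcal{P}$ and decreases to $\frac13(\bar r-r(P))$ as $K\to\infty$.

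\begin{proof}[Proof of Theorem \ref{thmW}]
Let $g_{p}=\operatorname{sgn}(F_{W}-F_{Z})$, so that $d_{W}(W,Z)=\int g_{p}(F_{W}-F_{Z})$. Passing to a subsequence, assume that $g_{p}\to g$ in $\mathcal{S}$, and use the notation of Section 2 for this $g$.

In \eqref{limit}, let $\xi_{p}$ have density $\ell$ and let $s_{p}(u)=g_{p}(\xi_{p}+\eps u)$. Testing against continuous functions of $\xi_{p}$ shows that, for every bounded interval $I$,
\begin{equation}\label{avg}
\E\Big[\int_{I}s\ \Big|\ T,\xi\Big]=|I|\,g(\xi).
\end{equation}

Let $I_{1},I_{2},I_{3}$ be the integrals against $g_{p}$ of the three main terms in Lemma \ref{expand}. We let $p\to0$ and then $K\to\infty$. First,
\[ I_{2}\to-\int_{0}^{\infty}e^{-t}\,\frac{m_{t}}3\int g\,(\ell*\varphi_{t})\,dx\,dt. \]
Next, by \eqref{psi}, the functions $\psi_{t,z}$ with $z\in\R$ and $t$ in a compact subset of $(0,\infty)$ form a relatively compact subset of $L^{1}$. Thus $\sup_{z}|\int g_{p}\psi_{t,z}|\to y_{t}^{*}$ boundedly and locally uniformly in $t$, and
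\[ \limsup I_{3}\leq\int_{0}^{\infty}e^{-t}\,\frac{\bar r-r_{t}}3\,y_{t}^{*}\,dt\leq\frac14\int_{0}^{\infty}e^{-t}(\bar r-r_{t})B_{t}\,dt. \]

For $I_{1}$, substitute $x+\eps u$ for $x$ and average over $u\in[0,R]$ to get
\[ I_{1}=\E\Big[\frac1{R\,\ell(\xi_{p})}\int_{0}^{R}s_{p}(u)\,(M_{N,\xi_{p}}*\Delta_{P_{N}}^{K})(u)\,du\Big]. \]
By Chebyshev's inequality for $\eps S_{N-1}$, large values of $|\xi_{p}|$ make a uniformly small contribution. Under the bound \eqref{mass}, $M*\Delta_{P}^{K}$ depends continuously on $(M,P)$ in $L^{1}[0,R]$, so we may let $p\to0$.

We may then let $K\to\infty$ by dominated convergence. Indeed, $h_{t}\leq2\bar r$ by Proposition \ref{localW}, and periodicity gives
\[ \int_{0}^{R}M*|\Delta_{P}-\Delta_{P}^{K}|\leq(R+2\bar r)\,\varphi_{T}(\xi)\,\|\Delta_{P}-\Delta_{P}^{K}\|_{1}. \]
Proposition \ref{structure} and \eqref{avg} now yield
\begin{equation}\label{I12}
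I_{1}+I_{2}\to\int_{0}^{\infty}e^{-t}\int\varphi_{t}(x)\,\E\Big[\frac1R\int_{0}^{R}sD+\frac{m_{t}y_{t}}3\ \Big|\ T=t,\xi=x\Big]dx\,dt.
\end{equation}

Put $k=\frac43y_{t}$, so that $|k|\leq\frac83$ by \eqref{psi}. If $h_{t}>0$, divide $[0,R]$ into periods of $D$ and one leftover interval, and apply Proposition \ref{localW} to each period. By \eqref{avg} and Jensen's inequality, the average $\gamma$ of $s$ over a period satisfies $\E[\gamma^{2}\mid T=t,\xi=x]\geq g(x)^{2}$. So the conditional expectation in \eqref{I12} is at most
\[ \frac14\Big(r_{*}(h_{t})A(k,g(x)^{2})+(r_{t}-r_{*}(h_{t}))B(k,g(x)^{2})\Big)+\frac CR. \]
The same bound holds if $h_{t}=0$, because $|m_{t}|\leq r_{t}$ and $|k|\leq B$.

Integration against $\varphi_{t}(x)\,dx$ replaces $g(x)^{2}$ by $G_{t}$. Adding the bound for $I_{3}$ and letting $R\to\infty$, we obtain
\[ \limsup_{p\to0}\eps^{-1}d_{W}(W,Z)\leq\frac{\bar r}4\int_{0}^{\infty}e^{-t}\big(\lambda_{t}A_{t}+(1-\lambda_{t})B_{t}\big)dt,\qquad\lambda_{t}=\frac{r_{*}(h_{t})}{\bar r}. \]
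Since $h_{t}$ is nonincreasing, so is $\lambda_{t}$. By Proposition \ref{global}, the right side is at most $\bar r/4=\rho/8$. Rescaling gives the upper bound for every $b$.

For the lower bound, let $b$ be arbitrary and put $h=\rho/\sigma^{2}\geq\sigma$. Let each $X_{i}$ take the values $\pm h$ with probability $\sigma^{2}/(2h^{2})$ each, and the value $0$ otherwise. This sequence belongs to $\mathcal{X}(b,\rho)$. For small $p$, the function $f(x)=\operatorname{dist}(x,\eps h\Z)$ is a test function for $d_{BL}$. Since $f(W)=0$ and $\E[f(Z)]\sim\eps h/4$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
The class $\mathcal{X}(1,\rho)$ is closed under reflection, so it suffices to bound $(F_{W}-F_{Z})(\xi_{p})$ from above for arbitrary nonrandom $\xi_{p}$. Take $s_{p}=0$ in \eqref{limit}. In Lemma \ref{expand}, let $p\to0$, using upper semicontinuity and uniform integrability, and then let $K\to\infty$. By Proposition \ref{structure},
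\begin{multline*}
\limsup_{p\to0}\eps^{-1}(F_{W}-F_{Z})(\xi_{p})\\
\leq\int_{0}^{\infty}e^{-t}\Big(\varphi_{t}(\xi)D(0)+\frac{m_{t}}3\psi_{t,0}(\xi)+\frac{\bar r-r_{t}}3\varphi_{t}(0)\Big)dt.
\end{multline*}
Proposition \ref{localK} and the inequality $c>\frac13$ give $D(0)_{+}+\frac13|m_{t}|\leq cr_{t}$. The integrand is therefore at most $c\bar re^{-t}\varphi_{t}(0)$. Since $\sigma^{3}=2\sqrt2$, the integral is at most
\[ c\bar r\,\ell(0)=\frac{1+\sqrt2}{16}\rho=\frac{2+\sqrt2}8\cdot\frac\rho{\sigma^{3}}. \]

For sharpness, take $a=a_{0}$ and choose $h$ with $a\bar ah^{2}=2$. Let $X$ equal $-ah$ with probability $\bar a$ and $\bar ah$ with probability $a$. Let $X_{i}=_{d}X$ for odd $i$ and $X_{i}=_{d}-X$ for even $i$. With $\rho=\E|X|^{3}$, we have $\bar r=h\varrho$ and $\rho/\sigma^{3}=2(\sqrt2-1)^{1/2}$.

The sequence $S_{2j}/h$ is a lazy simple symmetric random walk, so $\pi_{j}:=\P\{S_{2j}=0\}\sim h/\sqrt{8\pi j}$. Moreover,
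\[ \P\{S_{2j}\leq0\}=\tfrac12+\tfrac12\pi_{j},\qquad\P\{S_{2j+1}\leq0\}=\tfrac12+(\tfrac12-a)\pi_{j}. \]
Averaging over $N$ gives $\eps^{-1}(F_{W}(0)-\frac12)\to\frac12\bar ah\,\ell(0)$, which equals $c\bar r\,\ell(0)$ by \eqref{square}.
\end{proof}

\begin{rem*}
The theorems are uniform over $\mathcal{X}(b,\rho)$ for fixed $b$ and $\rho$, but the compactness argument gives no rate for the remainder. In Theorem \ref{thmW} some remainder is unavoidable. For summands equal to $\pm\sigma$ with equal probability, $d_{W}(W,Z)/\sigma$ tends to $1-2^{-1/2}+\sqrt2e^{-\sqrt2}=0.636\ldots$ as $p\to1$. We have not determined the best constants valid for all $p\in(0,1)$. In particular, we do not know whether $(2+\sqrt2)/8$ is such a constant for $d_{K}$.
\end{rem*}

\end{document}
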